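\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\makeatletter \@addtoreset{equation}{section}\makeatother

\title{\bf QUANTUM MATRIX BALL: THE NULLSTELLENSATZ AND THE CORONA PROBLEM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\noe}{\operatorname{ne}}

\begin{document}
\maketitle

\begin{abstract}
We find all the simple modules over the Banach algebra of holomorphic functions in the closed quantum ball of $m\times n$ matrices, $m\le n$. They are indexed by the monomial matrices whose entries obey explicit inequalities. This yields a Nullstellensatz and a formula for the spectrum of a holomorphic function. We then solve the corona problem in all the quantum matrix balls: the corona theorem holds for $m=1$ and every $n$, and fails for $m\ge2$. The classification method also applies to Banach algebras of functions on every semisimple quantum group.
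\end{abstract}

\section{Introduction}

Two sets govern the algebra of holomorphic functions in a closed bounded symmetric domain. The Shilov boundary determines the norm. The domain itself is the space of maximal ideals, and so determines the spectra and the solvability of the B\'ezout equation
\begin{equation}\label{bez}
g_1f_1+\ldots+g_Nf_N=1.
\end{equation}

For the quantum matrix ball, the first set is understood. Vaksman \cite{V1} constructed the Shilov boundary and recovered a holomorphic function from its boundary values. The maximum principle was proved in \cite{V2} for $m=1$ and in \cite{PT,BGT} for $m=n$.

Our subject is the second set. In a non-commutative Banach algebra, the obstructions to (\ref{bez}) are the maximal left ideals, so the points of the quantum ball are the algebraically simple modules. Our algebra has no involution, and the theory of $*$-representations does not provide a list of them.

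The main result, theorem \ref{null}, gives this list. The simple modules correspond bijectively to the $m\times n$ matrices which have at most one non-zero entry in each row and each column and satisfy the inequalities (\ref{X}). Each such matrix $t$ defines a Hilbert space representation $\pi_t$, and (\ref{bez}) is solvable if and only if there is no $t$ for which the operators $\pi_t(f_a)$ have a common null vector.

Once the points are known, one can pose the corona problem for bounded holomorphic functions in the open ball. Theorem \ref{corona} solves it for all $m,n$. In particular, Carleson's theorem \cite{Ca} extends to the quantum ball in $\mathbb{C}^n$ for every $n$. For the ordinary ball with $n\ge2$, counterexamples are given in the recent preprint \cite{PWY}. Our counterexample for $m\ge2$ is built from Treil's lower bounds in the matrix corona theorem \cite{Tr}.

The prototype of the classification is the theorem of Soibelman and Vaksman on $*$-representations of compact quantum groups \cite{VS,KS}. The use of extremal matrix elements as normal elements comes from there and from \cite{Jo}. The closest results without an involution are due to Lee and Voigt \cite{LV}. They show that only the diagonal Joseph strata of $\mathbb{C}[G]_q$ contain kernels of bounded representations, and they realize all the primitive ideals of those strata. For $G=SL_2$, Lee \cite{Le} describes the topologically irreducible Banach space representations. Theorems \ref{class} and \ref{G} determine the algebraically simple modules in every rank, for every torus invariant Banach completion. For $m=1$, Fr\'echet algebras of holomorphic functions were studied by Pirkovskii \cite{Pi}, and Dosi \cite{Do} showed that the entire functions on the quantum plane commute modulo the radical. Estimate (\ref{nil}) below is a counterpart of that fact for bounded functions.

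Throughout, $0<q<1$, algebras are complex and unital, `simple' means algebraically simple, and $\one_P$ is $1$ if $P$ is true and $0$ otherwise.

\section{A construction of the points}

We refer to \cite{KlS,KS} for the standard facts on quantum matrices. The algebra $\mathbb{C}[\mathrm{Mat}_n]_q$ has generators $u_{ij}$, $1\le i,j\le n$, and relations
\begin{gather*}
u_{ij}u_{il}=qu_{il}u_{ij},\qquad u_{ij}u_{kj}=qu_{kj}u_{ij},\qquad u_{il}u_{kj}=u_{kj}u_{il},\\
u_{ij}u_{kl}-u_{kl}u_{ij}=(q-q^{-1})u_{il}u_{kj}\qquad(i<k,\ j<l).
\end{gather*}
The ordered monomials form a basis for \emph{any} ordering of the generators: if $u_{ij}$ is given the weight $ij$, the generators quasi-commute up to terms of smaller weight.

Let $[I|J]$ be the quantum minor with rows $I=\{i_1<\ldots<i_k\}$ and columns $J=\{j_1<\ldots<j_k\}$. It has Laplace expansions along every row and column, in particular
\begin{equation}\label{lap}
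[I|J]=\sum_{a=1}^k(-q)^{1-a}[I\setminus i_a|J\setminus j_1]\,u_{i_aj_1}
=\sum_{a=1}^k(-q)^{a-k}u_{i_aj_k}\,[I\setminus i_a|J\setminus j_k].
\end{equation}
The quantum determinant $D$ is central. The $*$-algebra $\mathbb{C}[U_n]_q$ is obtained by inverting $D$ and setting
\begin{equation}\label{star}
u_{ij}^*=(-q)^{j-i}D^{-1}[\,\widehat i\,|\,\widehat j\,],
\end{equation}
where a hat denotes the complement. Both $D$ and the matrix $(u_{ij})$ are unitary. Let $C(U_n)_q$ be the enveloping $C^*$-algebra.

Fix $m\le n$. Let $R$ be the subalgebra generated by the $u_{ij}$ with $i>n-m$; it is also a quotient of $\mathbb{C}[\mathrm{Mat}_n]_q$. The closure $A$ of $R$ in $C(U_n)_q$ is the \emph{algebra of holomorphic functions in the closed quantum matrix ball}. The coordinates of \cite{V1} are $z_j^i=q^{i-n}u_{ij}$, and our norm is the norm on the Shilov boundary constructed there. For $m=1$ and $m=n$ it equals the norm in the Fock representation \cite{V2,BGT}.

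The substitutions $u_{ij}\mapsto r_is_ju_{ij}$ are isometric automorphisms of $A$ when $|r_i|=|s_j|=1$. By the ordinary maximum principle, they are contractive when $|r_i|,|s_j|\le1$.

The following lemma is well known for $\varepsilon\ne\eta$.

\begin{lemma}\label{comm}
Let $M$ be an $R$-module, $[I|J]$ a minor of order $k$, and $\varepsilon,\eta\in\{\pm1\}$. Suppose that all the other minors $[I'|J']$ of order $k$ with $\varepsilon(i'_a-i_a)\ge0$, $\eta(j'_a-j_a)\ge0$ for all $a$ vanish on $M$. If $\varepsilon=\eta$, suppose also that the minors of order $k+1$ vanish on $M$. Then, on $M$,
$$
[I|J]\,u_{ij}=q^{-\varepsilon\one_{i\notin I}-\eta\one_{j\notin J}}\,u_{ij}\,[I|J].
$$
\end{lemma}

{\bf Proof.} We may assume $m=n$. The matrices $T=([I|J])$ and $u=(u_{ij})$ describe the comodules $\Lambda_q^k\mathbb{C}^n$ and $\mathbb{C}^n$. The braiding
$$
e_a\otimes e_i\mapsto q^{\one_{a=i}}e_i\otimes e_a+(q-q^{-1})\one_{a<i}\,e_a\otimes e_i
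$$
and its inverse induce comodule isomorphisms $\sigma_\pm:\Lambda_q^k\mathbb{C}^n\otimes\mathbb{C}^n\to\mathbb{C}^n\otimes\Lambda_q^k\mathbb{C}^n$. They are triangular: $\sigma_\pm(e_I\otimes e_i)$ equals $q^{\pm\one_{i\in I}}e_i\otimes e_I$ plus a combination of the $e_{i'}\otimes e_{I'}$ with $I'\ne I$ and $\pm(i'_a-i_a)\ge0$ for all $a$.

The tensor product is the sum of $\Lambda_q^{k+1}\mathbb{C}^n$ and the Cartan component. On the latter $\sigma_+=q^2\sigma_-$, as one sees on $e_{\{1,\ldots,k\}}\otimes e_1$. Hence
$$
T\otimes u=q^{-\varepsilon-\eta}\,\sigma_{-\varepsilon}^{-1}(u\otimes T)\sigma_\eta
$$
holds exactly if $\varepsilon\ne\eta$, and modulo the minors of order $k+1$ if $\varepsilon=\eta$. Take the entry $((I,i),(J,j))$. \hfill$\square$

\medskip

Next we record the inductive structure of the $*$-representations in the form we need.

\begin{lemma}\label{col}
Let $\pi$ be an irreducible $*$-representation of $\mathbb{C}[U_n]_q$ in a space $E$, $n\ge2$, and let $p$ be the largest index with $\pi(u_{p1})\ne0$.

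i) $E=\bigoplus_{h\ge0}E_h$, where $u_{p1}$ acts on $E_h$ as $\theta q^h$ for a fixed $\theta$, $|\theta|=1$. The generator $u_{ij}$ has degree $\one_{i=p}-\one_{j=1}$. The space $E_0$ is non-zero and is the joint kernel of the $u_{i1}$, $i\ne p$.

ii) The operators $q^{-\one_{i<p}}u_{ij}|_{E_0}$, $i\ne p$, $j>1$, define an irreducible $*$-representation $\pi'$ of $\mathbb{C}[U_{n-1}]_q$.
\end{lemma}

{\bf Proof.} Since $D$ acts as a scalar, the operators $u_{ij}$ generate a $*$-algebra. The operator $x=u_{p1}$ satisfies $xu_{ij}=q^{\one_{i=p}-\one_{j=1}}u_{ij}x$. It is therefore injective, and it commutes with $x^*$ by (\ref{star}). By the Fuglede--Putnam theorem $|x|$ obeys the same commutation relations. So the phase of $x$ is a scalar $\theta$.

The $u_{i1}$, $i\ne p$, kill the spectral subspace of $|x|$ for $(q\|x\|,\|x\|]$. As $\sum_iu_{i1}^*u_{i1}=1$, their joint kernel is $E_0=\ker(1-|x|)$. Thus $E_0\ne0$. It generates $E$, which proves i).

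Order the generators so that the $u_{pj}$, $j>1$, come first and the first column comes last. Then the projection onto $E_0$ of the submodule generated by $\xi\in E_0$ is the $\pi'$-submodule generated by $\xi$. So $\pi'$ is irreducible. By (\ref{lap}), on $E_0$ one has
$$
D=(-q)^{1-p}\theta\,[\,\widehat p\,|\,\widehat1\,],\qquad
[\,\widehat i\,|\,\widehat j\,]=(-q)^{1-p+\one_{i<p}}\theta\,[\,\widehat{i,p}\,|\,\widehat{1,j}\,].
$$
Substituting this into (\ref{star}) gives (\ref{star}) for $\pi'$. \hfill$\square$

\medskip

Call a matrix $t$ \emph{monomial} if it has at most one non-zero entry in each row and each column. Let $S$ be its support, and $I$, $J$ the sets of rows and columns which meet $S$. For $i\in I$ define $c(i)$ by $(i,c(i))\in S$. Put
\begin{align*}
\sw(i,j)&=\mathrm{card}\{(k,l)\in S\,|\,k>i,\ l<j\},\\
\noe(i,j)&=\mathrm{card}\{(k,l)\in S\,|\,k<i,\ l>j\}.
\end{align*}
Iterating lemma \ref{col}, one obtains a unit vector $v\in E$ and an invertible monomial matrix $\tau$, with $|\tau_{ij}|=q^{\sw(i,j)}$ on its support, such that
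\begin{equation}\label{vac}
u_{ij}v=\tau_{ij}v\quad(j\le c(i)),\qquad u_{ij}^*v=\overline{\tau}_{ij}v\quad(j\ge c(i)).
\end{equation}

By Soibelman's theorem \cite{KS}, the irreducible $*$-representations are, up to tensoring with a character, the products $\Pi_w=\Pi_{s_{a_1}}\otimes\cdots\otimes\Pi_{s_{a_l}}$ along reduced words for $w\in S_n$. Here $\Pi_{s_a}(u)$ differs from the unit matrix only in the block in the rows and columns $a,a+1$, which is
$$
\begin{pmatrix}W^*&-q^{\mathsf N+1}\\ q^{\mathsf N}&W\end{pmatrix},\qquad
\mathsf Ne_k=ke_k,\quad We_k=\sqrt{1-q^{2k+2}}\,e_{k+1}\quad\text{in }\ell^2(\mathbb{Z}_+).
$$
If $w=s_{p-1}\cdots s_1w'$ with $w'\in\langle s_2,\ldots,s_{n-1}\rangle$, lemma \ref{col} produces the index $p$ and, up to signs of rows, the representation $\Pi_{w'}$. So every permutation occurs as the support of some $\tau$. Fix one $\pi$ for each permutation.

Now let $t$ be a monomial matrix with rows $n-m+1,\ldots,n$ and columns $1,\ldots,n$. Complete $S$ to a permutation by matching the unused rows of $\{1,\ldots,n\}$ with the unused columns in increasing order. Take the corresponding $\pi,v,\tau$, and put
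$$
\rho_t(u_{ij})=\one_{i\in I}\,s_j\,\pi(u_{ij}),
$$
where $s_j=t_{kj}/\tau_{kj}$ for $(k,j)\in S$, and $s_j=0$ for $j\notin J$. This representation of $R$ kills the generators outside $I\times J$, and inside $I\times J$ it satisfies (\ref{vac}) with $t$ in place of $\tau$. Put
$$
\varphi_t(f)=(\rho_t(f)v,v).
$$
To describe $\varphi_t$ directly, put first the generators $u_{ij}$ with $(i,j)\in I\times J$, $j>c(i)$, then those with $(i,j)\in S$, and then all the others. Call this the \emph{normal order}. Then $\varphi_t$ sends each normally ordered monomial to its value at the numerical matrix $t$.

Let $X$ be the set of monomial matrices such that
\begin{equation}\label{X}
|t_{ij}|\le q^{\max\{\sw(i,j),\ \noe(i,j)+j-i\}},\qquad(i,j)\in S.
\end{equation}

\begin{proposition}\label{exist}
If $t\in X$, then $\rho_t$ and $\varphi_t$ extend to contractive maps on $A$.
\end{proposition}

{\bf Proof.} Suppose there are $a$ unused columns to the left of $(i,j)\in S$ and $b$ unused rows above it. Then $a-b=j-i+\noe(i,j)-\sw(i,j)$. The completion adds $\max\{0,a-b\}$ entries to the south-west of $(i,j)$. So $|\tau_{ij}|$ is the right hand side of (\ref{X}), and all $|s_j|\le1$. \hfill$\square$

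\medskip

For $t\in X$, let $\mathcal{H}_t$ be the quotient of $\overline{\rho_t(A)v}$ by its invariant subspace of vectors orthogonal to $\rho_t(A)^*v$. Let $\pi_t$ be the resulting contractive representation of $A$ in $\mathcal{H}_t$. We regard $\pi_t(f)$ as the value of $f$ at the point $t$.

\smallskip

{\sc Example.} For $m=1$, the set $X$ is the union of the $n$ closed unit coordinate discs, and all the $\pi_t$ are characters. For $m=n=2$, it consists of the diagonal bidisc $|t_{11}|,|t_{22}|\le1$ and the antidiagonal bidisc $|t_{21}|\le1$, $|t_{12}|\le q$. The bound on an entry depends on the rest of the support: for $m=n=3$, one can have $|t_{22}|=1$, but $|t_{22}|\le q$ as soon as $t_{31}\ne0$.

\section{On normal elements in a simple module}\label{abs}

In this section $R$ is any algebra graded by a lattice $\Lambda$. Let $B$ be its completion in a submultiplicative norm, $\|1\|=1$, which is invariant under the torus dual to $\Lambda$. Call such $B$ an \emph{invariant completion}. A homomorphism $\Lambda\to\mathbb{Z}^k$ defines a coarser grading, whose homogeneous projections extend to contractions on $B$.

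Let $M$ be a simple left $B$-module. Being a quotient of $B$ by a maximal left ideal, it is a Banach module. Write $\|\cdot\|_M$ for the operator norm on $M$. The dual space $M^*$ is a right module. We also use the left module $B^*$, with $(g\omega)(f)=\omega(fg)$.

Call a homogeneous element $x\in R$ \emph{normal} if it is non-zero on $M$ and there is a homomorphism $\deg:\Lambda\to\mathbb{Z}$ such that $xf=q^{\deg f}fx$ on $M$ for all homogeneous $f$. The kernel of $x$ is a closed submodule, so $x$ is injective. Hence products of normal elements are normal.

\begin{lemma}\label{key}
A normal element has non-zero spectral radius on $M$. Any two normal elements commute on $M$.
\end{lemma}

{\bf Proof.} We claim that for $f_1,\ldots,f_{N-1}\in B$
\begin{equation}\label{path}
\|xf_1xf_2\cdots f_{N-1}x\|_M\le(1-q)^{-N}\|x^N\|_M\prod_a\|f_a\|.
\end{equation}
It suffices to take $f_a\in R$. Expand each $f_a$ into homogeneous components, and consider the term with degrees $h_1,\ldots,h_{N-1}$. Number the factors $x$ by $a=0,\ldots,N-1$, and put $H_a=h_{a+1}+\ldots+h_{N-1}$. Move all these factors to a position $b$ at which $H_b$ is minimal. This produces $x^N$ and the coefficient $q^{\sum_a(H_a-H_b)}$. The tuple $(H_a-H_b)_a\in\mathbb{Z}_+^N$ determines the degrees. So the coefficients sum to at most $(1-q)^{-N}$, which proves (\ref{path}).

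Take $\xi\ne0$. By simplicity $fx\xi=\xi$ for some $f\in B$, and so $(xf)^{N-1}x\xi=x\xi$. Now (\ref{path}) shows that the spectral radius of $x$ is at least $(1-q)/\|f\|$.

If $x,y$ are normal, then $xy=q^eyx$ for some $e$. If $e\ne0$, we may assume $e>0$ by symmetry. Then $(xy)^N=q^{eN(N+1)/2}y^Nx^N$, so the normal element $xy$ is quasinilpotent, a contradiction. \hfill$\square$

\medskip

Fix normal elements $x_1,\ldots,x_k$ with gradings $\nu_1,\ldots,\nu_k$. Put $x=x_1\cdots x_k$ and $\deg=\sum_l\nu_l$. We write $R^\nu$, $f^\nu$ for the components of multidegree $\nu\in\mathbb{Z}^k$, and $R_h$, $f_h$ for those of degree $h\in\mathbb{Z}$. A \emph{highest covector} is a non-zero $\psi\in M^*$ with
$$
\psi x_l=\mu_l\psi,\quad\mu_l\ne0\quad(l=1,\ldots,k),\qquad\psi R_h=0\quad(h>0).
$$

\begin{lemma}\label{cov}
A highest covector exists.
\end{lemma}

{\bf Proof.} By lemma \ref{key}, the boundary of the spectrum of $x$ contains some $\lambda\ne0$. Apply the spectral mapping theorem for the joint approximate point spectrum \cite{CD} to the adjoints of the $x_l$. It gives numbers $\lambda_l$ with product $\lambda$, and unit covectors $\psi_N$ with $\psi_N(x_l-\lambda_l)\to0$.

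Fix $\xi\ne0$. The map $B\to M$, $f\mapsto fx\xi$, is onto, hence open. So there is a bounded sequence $g_N\in B$ with $\psi_N(g_Nx\xi)=1$, and then $\psi_N(xg_Nx\xi)\to\lambda$.

In the product $xg^\nu x$, move both copies of $x_l$ to the right if $\nu_l\ge0$ and to the left otherwise. This gives
$$
\|xg^\nu x\|_M\le\mathrm{const}\cdot q^{\sum_l|\nu_l|}\|g\|.
$$
So $xg_Nx=\sum_\nu xg_N^\nu x$ converges uniformly in $N$. Consequently, for some $\nu$, the numbers $\psi_N(xg_N^\nu x\xi)$ stay away from zero along a subsequence. A weak$^*$ cluster point $\psi$ of the corresponding covectors $\psi_Nxg_N^\nu$ is non-zero and satisfies $\psi x_l=q^{-\nu_l}\lambda_l\psi$.

Applying an element of degree $h$ to $\psi$ multiplies the eigenvalue of $x$ by $q^{-h}$. Hence $\psi R_h=0$ for large $h$. Replace $\psi$ by a non-zero $\psi f$, with $f$ homogeneous of the largest possible degree. \hfill$\square$

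\medskip

For a highest covector $\psi$, the element $x_l$ acts on $\psi R^\nu$ as $q^{-\nu_l}\mu_l$. So $\psi R$ and all its submodules are graded. In particular, \emph{every non-zero submodule of $\psi R$ contains a highest covector lying in some $\psi R^\nu$}.

\begin{proposition}\label{ident}
Let $\psi$ be a highest covector. Suppose that the right $R$-module $\psi R$ is simple, the spaces $\psi R_h$ are finite dimensional, and $\psi R_0=\mathbb{C}\psi$. Define $\varphi$ by $\psi f_0=\varphi(f)\psi$. Then $\varphi\in B^*$ and $M\simeq B\varphi$.
\end{proposition}

{\bf Proof.} Let $Y\subset B^*$ be the closed submodule of functionals which vanish on the graded right ideal $\{f\in R\,|\,\psi f=0\}$. Embed $M$ into $Y$ by $\eta\mapsto\widehat\eta$, $\widehat\eta(f)=\psi(f\eta)$.

For $\omega\in Y$ put $\omega_h(f)=\omega(f_{-h})$. Then $\omega_h\in Y$, $\|\omega_h\|\le\|\omega\|$, and $\omega_h=0$ for $h<0$. Testing on $R$, we get
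\begin{equation}\label{diag}
x\omega=\mu\sum_{h\ge0}q^h\omega_h,\qquad\mu=\mu_1\cdots\mu_k.
\end{equation}
If $\psi(\xi)=1$, then $\varphi=\widehat\xi_0$, so $\varphi\in Y$.

Since $\psi R$ is simple, the pairing $(\psi f,g)\mapsto\varphi(fg)$ of $\psi R_{-h}$ with $R_h$ has no left kernel. Thus every linear functional on the finite dimensional space $\psi R_{-h}$ comes from $R_h$. That is, $\omega_h\in R_h\varphi$ for all $\omega\in Y$.

Give $V=B\varphi$ the quotient norm from $B$. As $(f\varphi)_h=f_h\varphi$, the maps $\omega\mapsto\omega_h$ are contractive on $V$ as well. So the tail $T_H\omega=\mu\sum_{h>H}q^h\omega_h$ tends to zero in operator norm both on $Y$ and on $V$.

Let $0\ne\eta\in M$, and choose $f\in B$ with $fx\eta=\eta$. Then
$$
(1-fT_H)\widehat\eta=\mu f\sum_{h\le H}q^h\widehat\eta_h\in V.
$$
For large $H$, the operator $1-fT_H$ is invertible on both spaces. Hence $\widehat\eta\in V$, and $\widehat M\subset V$.

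Finally, every $\omega\in V$ with $\omega(1)=1$ generates $V$. Indeed, $\omega_0=\varphi$, so $(x/\mu)^N\omega\to\varphi$ in $V$ by (\ref{diag}). For large $N$ this vector is $(1+g)\varphi$ with $\|g\|<1$, and $1+g$ is invertible. Taking $\omega=\widehat\xi$, we get $\widehat M=V$. \hfill$\square$

\section{A classification of the simple modules}

Return to the algebra $R$ of quantum $m\times n$ matrices, graded by rows and columns.

\begin{theorem}\label{class}
Let $B$ be any invariant completion of $R$, and let $t$ run over the monomial matrices for which $\varphi_t$ is continuous on $B$. The modules $M_t=B\varphi_t$ are simple and pairwise non-isomorphic, and every simple $B$-module is isomorphic to one of them.
\end{theorem}

The proof uses the following notation and observation. Given a support $S$ of cardinality $k$, let $J_l$ consist of the first $l$ elements of $J$, and put
\begin{equation}\label{flag}
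I_l=c^{-1}(J_l),\qquad x_l=[I_l|J_l],\qquad\nu_l(u_{ij})=\one_{i\in I_l}-\one_{j\in J_l},\qquad l=1,\ldots,k.
\end{equation}
For $(i,j)\in I\times J$, the degree $\deg u_{ij}=\sum_l\nu_l(u_{ij})$ has the sign of $j-c(i)$.

For $S'\subset S$, let $\Delta_{S'}$ be the minor on the rows and columns of $S'$. Suppose that $u_{ij}$ acts as $t_{ij}$ on a vector for all $(i,j)\in I\times J$ with $j\le c(i)$, or on a covector for all those with $j\ge c(i)$. Then only one term survives in the first, respectively the second, expansion (\ref{lap}). By induction, on this vector or covector
\begin{equation}\label{eig}
\Delta_{S'}\ \text{acts as}\ \ \mathrm{const}\cdot\prod_{(i,j)\in S'}t_{ij},
\end{equation}
where the constant is a power of $-q$ depending only on $S'$.

\smallskip

{\bf Proof.} Let $M$ be a simple module. We first find its support.

\begin{lemma}\label{supp}
There is a support $S$ such that the generators outside $I\times J$ vanish on $M$ and the elements $x_l$ of (\ref{flag}) are normal with gradings $\nu_l$. The minor $y_l=[I\setminus I_l|J\setminus J_l]$ obeys the same commutation relations on $M$ as $x_l$.
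\end{lemma}

{\bf Proof.} Let $k$ be the largest order of a minor which is non-zero on $M$. If $k=0$, take $S=\varnothing$. Otherwise choose non-zero minors $[I|J]$ and $[I'|J']$ of order $k$ with, respectively, the largest and the smallest sum of all row and column indices. By lemma \ref{comm} with $\varepsilon=\eta=\pm1$, both are normal, and
$$
[I|J][I'|J']=q^{-\mathrm{card}(I'\setminus I)-\mathrm{card}(J'\setminus J)}[I'|J'][I|J].
$$
Lemma \ref{key} forces $I=I'$, $J=J'$. So the injective operator $[I|J]$ obeys both commutation rules. Outside $I\times J$ these rules differ, whence $u_{ij}=0$ there.

By Laplace expansion of $[I|J]$, there are non-zero minors with the columns $J_l$, and with the columns $J\setminus J_l$. Choose $x_l=[I_l|J_l]$ with the largest sum of row indices among the former, and $y_l=[K_l|J\setminus J_l]$ with the smallest among the latter. They are normal by lemma \ref{comm} with $(\varepsilon,\eta)=(1,-1)$ and $(-1,1)$.

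For $l\le l'$ one has $x_ly_{l'}=q^{\mathrm{card}(I_l\cap K_{l'})}y_{l'}x_l$. By lemma \ref{key}, $I_l\cap K_{l'}=\varnothing$. Hence $K_l=I\setminus I_l$ and $I_1\subset\ldots\subset I_k$; this step is the exclusion of the non-diagonal strata found in \cite{LV}. The chain $(I_l)$ defines $S$. The two rules given by lemma \ref{comm} now agree on $I\times J$. \hfill$\square$

\medskip

Let $\psi$ be a highest covector for $x_1,\ldots,x_k$. It is killed by the $u_{ij}$ with $j>c(i)$. Let $(i,j)\in S$ lie in the $l$-th column of $J$. Then $u_{ij}$ commutes with $x_{l-1}$, and (\ref{lap}) gives
$$
\mu_l\psi=\psi x_l=\mathrm{const}\cdot\psi u_{ij}x_{l-1}=\mathrm{const}\cdot\mu_{l-1}\psi u_{ij}\qquad(x_0=\mu_0=1).
$$
So $\psi u_{ij}=t_{ij}\psi$ with $t_{ij}\ne0$. This defines a monomial matrix $t$ with support $S$.

The normally ordered basis shows that $\psi R$ is spanned by the images of $\psi$ under monomials in generators of negative degree. Thus $\dim\psi R_h<\infty$, $\psi R_0=\mathbb{C}\psi$, and $\psi f_0=\varphi_t(f)\psi$.

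Let us show that $\psi R$ is simple. A non-zero submodule contains a highest covector $\psi'\in\psi R^\nu$. Here $\nu_k=0$, since $\nu_k$ vanishes on the generators in $I\times J$. Formula (\ref{eig}) applies to both $\psi$ and $\psi'$, each with its own matrix. It shows that the ratio of the eigenvalues of $x_ly_l$ and $x_k$ is the same for both. By lemma \ref{supp}, these ratios differ by the factor $q^{-2\nu_l}$. So $\nu=0$ and $\psi'\in\mathbb{C}\psi$. Now proposition \ref{ident} gives $M\simeq M_t$.

Conversely, suppose that $\varphi_t$ is continuous. By its construction, the generators outside $I\times J$ vanish on $M_t$, and $u_{ij}\varphi_t=t_{ij}\varphi_t$ for $j\le c(i)$. Hence $R_h\varphi_t=0$ for $h<0$, and $f_0\varphi_t=\varphi_t(f)\varphi_t$. By (\ref{eig}), $x_l\varphi_t=\mu_l\varphi_t$ with $\mu_l\ne0$.

Among the minors $[I'|J_l]$ which are non-zero on $M_t$, take one with the largest sum of row indices. It quasi-commutes with the generators by lemma \ref{comm}, so it does not kill the cyclic vector $\varphi_t$. But its degree is negative unless $I'=I_l$. Thus it equals $x_l$. It follows that (\ref{diag}) holds in $M_t$, with $(f\varphi_t)_h=f_h\varphi_t$.

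For $0\ne\omega\in M_t$ choose $g$ with $(g\omega)(1)=\omega(g)=1$. The last paragraph of the proof of proposition \ref{ident} shows that $g\omega$ generates $M_t$. So $M_t$ is simple.

The module $M_t$ determines $I$ and $J$, and then the sets $I_l$ by the extremal property just established. By (\ref{diag}), $\mathbb{C}\varphi_t$ is the only eigenline of $x$ whose eigenvalue has the largest modulus. The action of the generators on this line determines $t$. \hfill$\square$

\section{The Nullstellensatz}

\begin{theorem}\label{null}
i) The map $t\mapsto M_t$ is a bijection from $X$ onto the set of isomorphism classes of simple $A$-modules.

ii) For $f_1,\ldots,f_N\in A$, the equation $\sum_ag_af_a=1$ has a solution in $A$ if and only if $\bigcap_a\ker\pi_t(f_a)=0$ for every $t\in X$.

iii) The spectrum of $f\in A$ is the union of the spectra of $\pi_t(f)$, $t\in X$.
\end{theorem}

The remaining difficulty is the necessity of (\ref{X}). These bounds depend on the support, so they do not follow from the norms of the generators. We derive them from a bound on eigenvalues.

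\begin{lemma}\label{bound}
Let $\pi$ be an irreducible $*$-representation of $\mathbb{C}[U_n]_q$. Suppose that some minor of order $k$ in the rows $>i$ and the columns $<j$ is non-zero in $\pi$. Then every eigenvalue $\beta$ of $\pi(u_{ij})$ satisfies $|\beta|\le q^k$.
\end{lemma}

{\bf Proof.} The case $k=0$ is clear. Let $k\ge1$, so that $j>1$, and let $\beta\ne0$. We use induction on $n$ and the notation of lemma \ref{col}. The operator $u_{pj}$ raises the degree and has no non-zero eigenvalue. So $i\ne p$, and we may take the eigenvector in some $E_h$.

Apply $u_{i1}$ to it as long as the result is non-zero. Each step lowers $h$ and multiplies the eigenvalue by $q^{-1}$. The other $u_{l1}$, $l\ne p$, preserve $\ker u_{i1}$ and commute with $u_{ij}$ on it. Apply them in the same way. We arrive at an eigenvector in $E_0$ whose eigenvalue $\beta'$ has $|\beta'|\ge|\beta|$.

Among the non-zero minors of order $k$ in the given block, choose $[I|J]$ with $\sum I-\sum J$ maximal. By lemma \ref{comm} it is injective, hence non-zero on $E_0$.

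If $p<i$, this minor involves neither the row $p$ nor the column $1$. So the hypothesis holds for $\pi'$, and $|\beta'|\le q^k$.

If $p>i$, expand $[I|J]$. Use the first formula (\ref{lap}) if $1\in J$. Otherwise expand along the row $p$ (or any row, if $p\notin I$), with the generators on the left. In either case, some minor of order $k-1$ of the block avoids the row $p$ and the column $1$ and is non-zero on $E_0$. Now the generator of $\pi'$ is $q^{-1}u_{ij}$, so $|q^{-1}\beta'|\le q^{k-1}$. \hfill$\square$

\medskip

{\bf Proof} of theorem \ref{null}. i) By theorem \ref{class} and proposition \ref{exist}, it suffices to show that $t\in X$ whenever $\varphi_t$ is continuous on $A$.

Fix $(i,j)\in S$. Let $S'$ be the part of $S$ to the south-west of $(i,j)$, and put $k=\sw(i,j)$, $\Delta=\Delta_{S'}$. The elements $\Delta$ and $u_{ij}$ commute. Let $r_N$ be the spectral radius of $\Delta u_{ij}^N$, which is the same in $A$ and in $C(U_n)_q$. By (\ref{eig}), applied to $\varphi_t$,
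$$
r_N\ge C|t_{ij}|^N,\qquad C>0\ \text{independent of }N.
$$

By the spectral mapping theorem for the left spectrum \cite{Ha}, there are $\alpha,\beta$ with $|\alpha\beta^N|=r_N$ such that $\Delta-\alpha$ and $u_{ij}-\beta$ generate a proper left ideal of $C(U_n)_q$. This ideal lies in the left kernel of a pure state. So $\Delta$ and $u_{ij}$ have a joint eigenvector, with the eigenvalues $\alpha\ne0$ and $\beta$, in an irreducible $*$-representation. By lemma \ref{bound}, $r_N\le\|\Delta\|q^{kN}$. Letting $N\to\infty$, we get $|t_{ij}|\le q^{\sw(i,j)}$.

By (\ref{star}), $u_{ab}\mapsto q^{b-a}u_{ba}$ is a $*$-automorphism of $\mathbb{C}[U_n]_q$. It sends the minors to the north-east of $(i,j)$ to multiples of the minors to the south-west of $(j,i)$. So the same argument gives $|t_{ij}|\le q^{j-i+\noe(i,j)}$.

ii) Necessity is obvious. If there is no solution, the $f_a$ lie in a maximal left ideal, and so kill a non-zero vector of some $M_t$, $t\in X$. The operator $\pi_t(f)$ kills the class of $v$ if and only if $\varphi_t(gf)=0$ for all $g$, that is, $f\varphi_t=0$. Hence $M_t$ embeds into $\mathcal{H}_t$.

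iii) We must show that $f$ is invertible if all the $\pi_t(f)$ are. By ii), $gf=1$ for some $g$. All the $\pi_t(g)$ are invertible, so $g$ has a left inverse too. Hence $f$ is invertible. \hfill$\square$

\section{The corona problem}

In this section, degree means total degree. Let $H^\infty$ be the Banach algebra of the series $f=\sum_{d\ge0}f^{(d)}$, with $f^{(d)}\in R$ homogeneous of degree $d$, such that $f_\zeta=\sum_d\zeta^df^{(d)}$ converges in $A$ for $|\zeta|<1$ and $\|f\|=\sup_\zeta\|f_\zeta\|<\infty$.

The points of the open ball form the set $X^\circ=\bigcup_{0<r<1}rX$. Their representations extend contractively to $H^\infty$ by $\pi_{rt}(f)=\pi_t(f_r)$. A necessary condition for solving (\ref{bez}) in $H^\infty$ is that, for some $\delta>0$,
\begin{equation}\label{C}
\sum_{a=1}^N\pi_t(f_a)^*\pi_t(f_a)\ge\delta^2\qquad\text{for all }t\in X^\circ.
\end{equation}

\begin{theorem}\label{corona}
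i) Let $m=1$. If $\|f_a\|\le1$ and (\ref{C}) holds, then (\ref{bez}) has a solution in $H^\infty$ with $\|g_a\|\le C(\delta,N,n,q)$.

ii) Let $2\le m\le n$. There are $f_1,f_2\in H^\infty$ which satisfy (\ref{C}) and for which (\ref{bez}) has no solution in $H^\infty$. They can even be chosen so that $\pi_t(g_1f_1+g_2f_2)=1$ has a solution in $H^\infty$ for each $t\in X^\circ$, with norms bounded independently of $t$.
\end{theorem}

We use the standard model of the quantum sphere \cite{VS}. The $C^*$-algebra generated by $z_j=u_{nj}$ acts faithfully on $\ell^2(\mathbb{Z})\otimes\ell^2(\mathbb{Z}_+)^{\otimes(n-1)}$ by
\begin{equation}\label{sphere}
z_j=W_j\,q^{\mathsf N_{j+1}+\ldots+\mathsf N_n}.
\end{equation}
Here $W_1$ is the bilateral shift, and $W_j$, $\mathsf N_j$ for $j\ge2$ are $W$, $\mathsf N$ acting in the $j$-th factor.

\smallskip

{\bf Proof} of i). We first show that if $F\in H^\infty$ vanishes on $X^\circ$, then
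\begin{equation}\label{nil}
\|F^L\|\le\left(\frac{2n\|F\|}{\kappa}\right)^Lq^{\frac{L^2}{2n}-\frac L2},\qquad\kappa=\prod_{k\ge1}\sqrt{1-q^{2k}}.
\end{equation}
By dilation and approximation we may assume that $F$ is a polynomial. Each of its monomials contains at least two different variables. Write $F=\sum_{j=2}^nF_j$, where
$$
F_j=F(z_1,\ldots,z_j,0,\ldots,0)-F(z_1,\ldots,z_{j-1},0,\ldots,0),\qquad\|F_j\|\le2\|F\|.
$$
By (\ref{sphere}),
$$
F_jW_j^s=W_j^sF_j(q^sz_1,\ldots,q^sz_{j-1},z_j).
$$
Since $F_j(0,\ldots,0,z_j)=0$, the Schwarz lemma bounds the norm of the right hand side by $2q^s\|F\|$. The operator $W_j^s$ is bounded below by $\kappa$, and its range is the subspace $\{\mathsf N_j\ge s\}$. So $F_j$ has norm at most $2q^s\|F\|/\kappa$ on this subspace.

Each $F_j$ raises $\mathsf N_j$ by at least one, and no polynomial lowers it. Hence a product of $L$ factors, $s_j$ of which equal $F_j$, has norm at most $(2\|F\|/\kappa)^Lq^{\sum s_j(s_j-1)/2}$. As $\sum s_j^2\ge L^2/n$, this proves (\ref{nil}).

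Regard $f=(f_a)$ as a column, and let $f^j$ be its restriction to the $j$-th coordinate disc. Carleson's theorem \cite{Ca} gives bounded analytic rows $g^j$ with $g^jf^j=1$, whose norms are bounded in terms of $\delta$ and $N$. Choose a constant row $b$ with $bf(0)=1$ and $|b|\le1/\delta$. Replacing $g^j$ by $b+(1-bf^j)g^j$, we may assume that $g^j(0)=b$.

By von Neumann's inequality, $g=b+\sum_j(g^j(z_j)-b)$ has entries in $H^\infty$. The function $F=1-gf$ vanishes on $X^\circ$. By (\ref{nil}), the row $\sum_{L\ge0}F^Lg$ is a solution with the required bound. \hfill$\square$

\medskip

The proof of ii) needs two lemmas. The first is a dilation argument in the spirit of \cite{BGT}. Let $A'$ be the algebra $A$ for square matrices of size $m$.

\begin{lemma}\label{retr}
The map $u_{ij}\mapsto u_{n-m+i,\,n-m+j}$ extends to a contractive homomorphism $A'\to A$. It has a contractive homomorphism as a left inverse. Both extend to the algebras $H^\infty$.
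\end{lemma}

{\bf Proof.} The left inverse comes from the $*$-homomorphism $u\mapsto1\oplus u$. For contractivity, it suffices to pass from the size $n-1$ to the size $n$.

Every permutation has a reduced word containing $s_1$ at most once. So in an irreducible $*$-representation, the lower right block of $u$ has the form $U$ or $U\,\mathrm{diag}(W,1,\ldots,1)\,V$. Here $U$, $V$ define $*$-representations of $\mathbb{C}[U_{n-1}]_q$, and $U$, $W$, $V$ act in different tensor factors. Replacing $W$ by a unimodular number gives a $*$-representation. Now apply von Neumann's inequality with operator coefficients.

Both maps preserve degrees, which gives the last statement. \hfill$\square$

\begin{lemma}\label{treil}
There are a constant $K$ and matrix polynomials $\Phi_k$ of sizes $2d_k\times d_k$, $k\ge1$, such that $\Phi_k(0)=\binom10$, the singular values of $\Phi_k(z)$ lie in $[K^{-1},K]$ for $|z|\le1$, and $\Phi_k$ has no analytic left inverse of norm at most $k$ in the unit disc.
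\end{lemma}

{\bf Proof.} By \cite{Tr}, for each $d$ there is an analytic $(d+1)\times d$ matrix function $\Phi$ in the disc with $\frac1{16}\le\Phi^*\Phi\le1$, all of whose analytic left inverses have norm at least $2^d$. By Montel's theorem, $\Phi(rz)$ has no left inverse of norm at most $2^{d-1}$ when $r$ is close to $1$. So a sufficiently close polynomial approximation to $\Phi(rz)$ has none of norm at most $2^{d-2}$.

Add zero rows. Then normalize the value at $0$, multiplying by the inverse of its modulus on the right and by a unitary matrix on the left. These operations change the bounds by absolute factors. \hfill$\square$

\medskip

{\bf Proof} of ii). We construct the functions for $m\times m$ matrices and carry them over by lemma \ref{retr}, which preserves the unsolvability of (\ref{bez}). So $R$ and $D$ now refer to the size $m$.

For $t\in X^\circ$, the operator $\pi_t(D)$ is a scalar of modulus less than one. Indeed, it is zero unless $J$ consists of the last $m$ columns. In that case it commutes with $\pi_t(A)$ and has the cyclic vector as an eigenvector.

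\smallskip

\emph{Construction.} Use (\ref{sphere}) in $C(U_m)_q$, with $m\ge2$. Put $y=z_1^*z_1$, and let $P$ be its spectral projection for the isolated eigenvalue $1$. Let $V_a$, $a\ge0$, be the partial isometry proportional to $z_m^{ma}PD^{-a}$. The elements $V_aV_b^*$ are matrix units of degree zero, and $yV_a=q^{2ma}V_a$.

Split $\mathbb{Z}_+$ into consecutive intervals of lengths $d_k$. This gives mutually orthogonal subalgebras $\mathcal{M}_k\simeq\mathrm{Mat}_{d_k}$ with units $P_k$, such that $\mathcal{M}_k=\mathcal{M}_ky$ and $\|yP_k\|\to0$. Regard $\Phi_k$ as a column of two polynomials over $\mathcal{M}_k$:
$$
\Phi_k(z)=\binom{P_k}0+\sum_{j\ge1}c_{kj}z^j.
$$

Let $\epsilon>0$ be small; the constants in $O(\epsilon)$ below depend only on $K$. By density, there are linear maps $\iota_k$ from $\mathcal{M}_k$ to the degree zero part of $\mathbb{C}[U_m]_q\,y$ with
$$
\|\iota_k(a)-a\|\le\epsilon2^{-k}\|a\|.
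$$
Choose $L_k\ge k$ with $D^{L_k}\iota_k(\mathcal{M}_k)\subset R$. Then choose $p_k>L_k$ with
\begin{equation}\label{small}
2^{1-p_k/L_k}\sum_j\|\iota_k(c_{kj})\|\le\epsilon2^{-k}.
\end{equation}
Put
$$
f=\binom{f_1}{f_2}=\binom10+\sum_kF_k,\qquad F_k=\sum_{j\ge1}D^{jp_k}\iota_k(c_{kj})\in R^2.
$$
As $D$ is a central unitary, $F_k$ differs from $\Phi_k(D^{p_k})-\Phi_k(0)$ by $O(\epsilon2^{-k})$. The latter columns are uniformly bounded and have orthogonal supports. So the partial sums of $f$ are bounded. Since $F_k$ has no terms of degree less than $k$, we get $f_1,f_2\in H^\infty$.

\smallskip

\emph{Solvability at each point.} Fix $t\in X^\circ$ and put $\lambda=\pi_t(D)$. The set $\mathcal{K}=\{k\,|\,|\lambda|^{L_k}\ge1/2\}$ is finite. For $k\notin\mathcal{K}$, the column $F_k$ has the same value at $t$ as the polynomial column $\sum_j\lambda^{jp_k-L_k}D^{L_k}\iota_k(c_{kj})$. By (\ref{small}), this has norm at most $\epsilon2^{-k}$.

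For $k\in\mathcal{K}$, put $Z_k=(D/\lambda)^{L_k}$ and $a_k=\Phi_k(\lambda^{p_k})-\Phi_k(0)$. Then
$$
\|Z_k\|\le2,\qquad\pi_t(Z_k)=1,\qquad\pi_t(F_k)=\pi_t(Z_k\iota_k(a_k)).
$$
Choose a row $b_k$ over $\mathcal{M}_k$ such that $(P_k,0)+b_k$ is a left inverse of $\Phi_k(\lambda^{p_k})$ of norm at most $K$. With a prime denoting the first entry, this means $a_k'+b_k'+b_ka_k=0$. Put
$$
a=\sum_{k\in\mathcal{K}}Z_k\iota_k(a_k),\qquad b=\sum_{k\in\mathcal{K}}Z_k\iota_k(b_k),\qquad g=(1,0)+b.
$$
These have entries in $R$. By orthogonality of the $\mathcal{M}_k$, their norms are bounded in terms of $K$. The function $gf-1$ has the same value at $t$ as an element
$$
h=\sum_{k\in\mathcal{K}}Z_k^2\iota_k(a_k'+b_k')+ba+O(\epsilon)\in A'.
$$
Deleting all the $\iota_k$ changes the two explicit terms by $O(\epsilon)$ and turns their sum into zero. So $\|h\|\le1/2$ if $\epsilon$ was chosen small enough. The row $(1+h)^{-1}g$ solves the equation at $t$, and its norm is bounded independently of $t$. In particular, (\ref{C}) holds.

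\smallskip

\emph{Absence of a global solution.} For $l\ne k$ and $a\in\mathcal{M}_l$, the choice of $\iota_l$ gives
$$
\|\iota_l(a)P_k\|\le\|a\|\min\{\epsilon2^{-l},\ C_l\|yP_k\|\},
$$
with $C_l$ independent of $k$. By dominated convergence,
$$
\eta_k=\sup_{|\zeta|<1}\left\|f_\zeta P_k-\Phi_k\big((\zeta^mD)^{p_k}\big)\right\|\longrightarrow0.
$$

Suppose that $gf=1$ for a row $g$ over $H^\infty$. Take an irreducible $*$-representation of $C(U_m)_q$ in which $P_k\ne0$, and let $D$ act in it as $\theta$. Compress $g_\zeta f_\zeta=1$ to a subspace on which $\mathcal{M}_k$ acts as the full matrix algebra. We get an analytic matrix function $G$ with
$$
\|G\|\le\|g\|,\qquad\big\|G(\zeta)\Phi_k\big((\theta\zeta^m)^{p_k}\big)-1\big\|\le\eta_k\|g\|.
$$
So, for large $k$, the function $\Phi_k((\theta\zeta^m)^{p_k})$ has an analytic left inverse of norm at most $2\|g\|$. Average it over the rotations of order $mp_k$. The result is an analytic left inverse of $\Phi_k$ of norm at most $2\|g\|$, contrary to lemma \ref{treil}. \hfill$\square$

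\section{Appendix. A generalization of the classification to semisimple quantum groups}

Let $G$ be a simply connected semisimple complex group with Weyl group $\mathcal{W}$ and fundamental weights $\varpi_1,\ldots,\varpi_k$. Let $R=\mathbb{C}[G]_q$ carry the compact involution and the grading by the row and column weights $(\alpha,\beta)$. For a dominant weight $\lambda$, let $c^\lambda_\gamma$ denote the matrix elements between the highest vector of $V_\lambda$ and the vectors of weight $\gamma$ of an orthonormal weight basis. They span a subalgebra $R^+$, generated by the $c_\gamma^{\varpi_l}$. Put $R^-=(R^+)^*$.

We use the following facts (\cite[chapter 9]{Jo}, \cite[chapter 3]{KS}), with conventions extending those of section 2.

a) $R=R^-R^+$, and $\sum(c_\gamma^\lambda)^*c_\gamma^\lambda=1$, the sum being over the basis.

b) If $f$ has weights $(\alpha,\beta)$, then $c_\gamma^\lambda f=q^{(\gamma,\alpha)-(\lambda,\beta)}fc_\gamma^\lambda$ modulo the ideal generated by the $c_{\gamma'}^\lambda$ with $\gamma'<\gamma$.

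c) For each prime ideal there is $w\in\mathcal{W}$ such that, for all $\lambda$, the ideal contains the $c_\gamma^\lambda$ with $\gamma<w\lambda$ but does not contain $c_{w\lambda}^\lambda$.

For $w\in\mathcal{W}$ put $x_l=c_{w\varpi_l}^{\varpi_l}$. For $\mu\in(\mathbb{C}^\times)^k$, define $\varphi_{w,\mu}$ on a product of generators of $R^-$ followed by generators of $R^+$ by substituting $\mu_l$ for $x_l$, $\mu_l^{-1}$ for $x_l^*$, and zero for the other generators. This is the vacuum matrix element of a Soibelman representation, twisted by a point of the complex torus.

\begin{theorem}\label{G}
Let $B$ be any invariant completion of $\mathbb{C}[G]_q$; the involution need not be continuous. Every simple $B$-module is isomorphic to $B\varphi_{w,\mu}$ for some $w,\mu$ such that $\varphi_{w,\mu}$ is continuous on $B$.
\end{theorem}

{\bf Proof.} The annihilator in $R$ of a simple $B$-module is prime, since $R$ is dense in $B$. Apply c) to it and to its image under the involution, obtaining $w$ and $w'$. By b) and its adjoint, $c_{w\lambda}^\lambda$ and $(c_{w'\lambda'}^{\lambda'})^*$ are normal. Lemma \ref{key} gives $(w\lambda,w'\lambda')=(\lambda,\lambda')$ for all $\lambda,\lambda'$. So $w=w'$, as in \cite{LV}. Thus $x_l$ and $x_l^*$ are normal with the same grading $\nu_l=(w\varpi_l,\alpha)-(\varpi_l,\beta)$.

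The weight $\sum_l\varpi_l$ is regular. So the generators of $R^+$ other than the $x_l$ have negative degree, and their adjoints have positive degree. By a), every highest covector satisfies $\psi x_l^*x_l=\psi$, and hence $\psi x_l^*=\mu_l^{-1}\psi$.

Take such a $\psi$ by lemma \ref{cov}. Then $\psi R=\psi R^+$ has finite dimensional homogeneous components, and $\psi f_0=\varphi_{w,\mu}(f)\psi$. On $\psi R^\nu$ the element $x_l^*x_l$ acts as $q^{-2\nu_l}$, so this space contains a highest covector only if $\nu=0$. Therefore $\psi R$ is simple, and proposition \ref{ident} applies. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BGT} O. Bershtein, O. Giselsson, L. Turowska, {\it Maximum modulus principle for ``holomorphic functions'' on the quantum matrix ball}, J. Funct. Anal. {\bf 276} (2019); arXiv:1711.05981.

\bibitem{Ca} L. Carleson, {\it Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. {\bf 76} (1962), 547--559.

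\bibitem{CD} M.-D. Choi, C. Davis, {\it The spectral mapping theorem for joint approximate point spectrum}, Bull. Amer. Math. Soc. {\bf 80} (1974), 317--321.

\bibitem{Do} A. Dosi, {\it Noncommutative complex analytic geometry of a contractive quantum plane}, arXiv:2412.04823.

\bibitem{Ha} R. Harte, {\it The spectral mapping theorem in several variables}, Bull. Amer. Math. Soc. {\bf 78} (1972), 871--875.

\bibitem{Jo} A. Joseph, {\it Quantum Groups and Their Primitive Ideals}, Springer, 1995.

\bibitem{KlS} A. Klimyk, K. Schm\"udgen, {\it Quantum Groups and Their Representations}, Springer, 1997.

\bibitem{KS} L. Korogodski, Y. Soibelman, {\it Algebras of Functions on Quantum Groups. Part I}, Amer. Math. Soc., 1998.

\bibitem{Le} H. Lee, {\it Irreducible representations of $\mathcal{O}(SL_q(2,k))$}, arXiv:2612.29164.

\bibitem{LV} H. Lee, C. Voigt, {\it On the complexification of $q$-deformations of compact semisimple Lie groups}, arXiv:2610.23236.

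\bibitem{PWY} W. Pan, Z. Wang, J. Yu, {\it Two-generator corona counterexamples on products of domains with $C^2$ boundary}, arXiv:2612.51175.

\bibitem{Pi} A. Yu. Pirkovskii, {\it Holomorphic functions on the quantum polydisk and on the quantum ball}, arXiv:1508.05768.

\bibitem{PT} D. Proskurin, L. Turowska, {\it Shilov boundary for ``holomorphic functions'' on a quantum matrix ball}, arXiv:1410.2394.

\bibitem{Tr} S. Treil, {\it Lower bounds in the matrix corona theorem and the codimension one conjecture}, Geom. Funct. Anal. {\bf 14} (2004), 1118--1133.

\bibitem{V1} L. Vaksman, {\it Quantum matrix ball: the Cauchi-Szeg\"o kernel and the Shilov boundary}, arXiv preprint, January 2001.

\bibitem{V2} L. Vaksman, {\it Maximum principle for holomorphic functions in the quantum ball}, Mat. Fiz. Anal. Geom. {\bf 10} (2003), 12--28.

\bibitem{VS} L. Vaksman, Y. Soibelman, {\it Algebra of functions on the quantum group $SU(n+1)$, and odd-dimensional quantum spheres}, Leningrad Math. J. {\bf 2} (1991), 1023--1042.

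\end{thebibliography}

\end{document}
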